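\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\large\textbf{A SHORT PROOF OF THE ENTROPY FORMULA FOR BOUNDED AND INTEGRABLE ORBIT EQUIVALENCE}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider free ergodic probability-preserving actions of two infinite finitely generated amenable groups. Austin proved that a stable orbit equivalence between them multiplies Kolmogorov--Sinai entropy by its compression constant, provided that its cocycles are bounded or have integrable extensions.

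We give a short, self-contained proof of this theorem which treats all groups alike. Its main ingredient is a version of Shearer's inequality in which the set of observed coordinates may depend on the point observed. The formula follows from this by double counting. The proof also applies when the extended cocycles merely have finite Shannon entropy.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $G$ and $H$ are infinite finitely generated amenable groups, with word lengths $|\cdot|_G$ and $|\cdot|_H$. A \textbf{$G$-system} $(X,\mu,T)$ is a measure-preserving action $T$ of $G$ on a standard probability space. We fix a $G$-system $(X,\mu,T)$ and an $H$-system $(Y,\nu,S)$, both free and ergodic.

A \textbf{stable orbit equivalence} (\textbf{SOE}) is a bi-measurable bijection $\Phi:U\to V$, between positive-measure sets $U\subseteq X$ and $V\subseteq Y$, such that
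\[\Phi(T^Gx\cap U)=S^H\Phi(x)\cap V\quad\hbox{and}\quad \nu(\Phi(P))=c\,\mu(P)\]
for a.e.\ $x\in U$ and all measurable $P\subseteq U$. Here $c:=\nu(V)/\mu(U)$ is the \textbf{compression} of $\Phi$. By freeness, the equation
\[\Phi(T^gx)=S^{\alpha(g,x)}\Phi(x)\]
defines an element $\alpha(g,x)\in H$ whenever $x$ and $T^gx$ both lie in $U$. This $\alpha$ is the \textbf{partial cocycle} of $\Phi$. The partial cocycle of $\Phi^{-1}$ is denoted by $\beta$.

\subsection{The entropy formula and its earlier proofs}

Any two systems of this kind are orbit equivalent~\cite{Dye59,OW80}, so their entropies can be compared only if the cocycles are restricted. The following two restrictions come from~\cite{Aus16}.
\begin{itemize}
\item The partial cocycle $\alpha$ is \textbf{bounded} if there is an $M<\infty$ such that, for every $g$, we have $|\alpha(g,x)|_H\le M|g|_G$ for a.e.\ $x$ at which it is defined. If $\alpha$ and $\beta$ are both bounded, then $\Phi$ is a \textbf{SOE$_\infty$}.
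\item A \textbf{cocycle} is a measurable map $\sigma:G\times X\to H$ satisfying $\sigma(gk,x)=\sigma(g,T^kx)\sigma(k,x)$. It is \textbf{integrable} if $|\sigma(g,\cdot)|_H\in L^1(\mu)$ for every $g$. If $\alpha$ and $\beta$ both extend to integrable cocycles, then $\Phi$ is a \textbf{SSOE$_1$}. No relation between the two extensions is assumed.
\end{itemize}

Our purpose is to give a simple proof of the main result of that paper.

\begin{thmA}[Austin]
If $\Phi:U\to V$ is a SOE$_\infty$ or a SSOE$_1$, then the Kolmogorov--Sinai entropies of the two systems, finite or infinite, satisfy
\[\frac{\rmh(\mu,T)}{\mu(U)}=\frac{\rmh(\nu,S)}{\nu(V)}.\]
\end{thmA}

Austin's proof divides according to the growth of the groups. For super-linear growth he builds sparse connected graphings, and uses them to make a restriction of $\alpha$ measurable with respect to a factor of small entropy. He then applies the Rudolph--Weiss theorem~\cite{RW00} relative to that factor. Virtually cyclic groups are treated by passing to finite-index subgroups and using the theory of Kakutani equivalence. A theorem of Bowen on the invariance of growth excludes the mixed case.

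Kerr and Li later studied full orbit equivalences ($U=X$, $V=Y$) whose cocycles are \textbf{Shannon}, meaning that each of the functions $\alpha(g,\cdot)$ and $\beta(h,\cdot)$ has finite Shannon entropy. In~\cite{KL21} they developed the sparse-graph method, using Ornstein--Weiss tilings, and extended it to many sofic groups. In~\cite{KL24} they gave a separate argument for a virtually cyclic group paired with a finitely generated virtually Abelian one. It uses the Jewett--Krieger theorem and a count of products in the second group.

All these arguments use the hypothesis on $\alpha$ to prove that $\rmh(\nu,S)\ge c\,\rmh(\mu,T)$. The information carried by $\alpha$ is then an error term, and most of the work goes into making it small. We use the hypothesis on $\alpha$ to prove the \emph{opposite} inequality. In that direction the information carried by $\alpha$ need not be small, because it is already counted in $\rmh(\mu,T)$. As a result we need no growth estimates, tilings, ergodic theorems or relative entropy theory.

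\subsection{Entropy measures and patterns}

Theorem A is deduced from two results. The first concerns a single system. An \textbf{observable} is a measurable function with values in a countable set. For an observable $\psi$ on $Y$ and a finite set $A\subseteq H$, let $\psi^A:=(\psi\circ S^h)_{h\in A}$, and similarly on $X$. Let $\eta(t):=-t\log t$, with $\eta(0):=0$.

\begin{thmB}[Entropy measures]
For every finite-valued observable $\psi$ on $Y$ there is a measure $\lambda\ll\nu$, of total mass $\rmh(\nu,S,\psi)$, such that
\[\sum_{h\in A}\lambda(S^hC)\le\eta(\nu(C))\]
whenever $A\subseteq H$ is finite, $C\subseteq Y$ is measurable, and $\psi^A$ is constant on $C$.
\end{thmB}

Summing over the level sets of one $\psi^A$ gives $|A|\,\rmh(\nu,S,\psi)\le\rmH_\nu(\psi^A)$. This is the well-known `infimum rule', usually derived from Shearer's inequality~\cite{CGFS86,DFR16}. Theorem B lets us use a different set $A$ for each $C$, and the shapes of those sets are irrelevant. We apply it to the images of a F\o lner set under the cocycle.

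The second result accounts for the information in the cocycle. For $x\in X$ let $D_x:=\{g\in G:\ T^gx\in U\}$, and for $g,k\in D_x$ let
\[\alpha_x(g,k):=\alpha(gk^{-1},T^kx).\]
For a finite set $F\subseteq G$, the \textbf{$F$-pattern} of $x$ is
\[\pi_F(x):=\big(D_x\cap F,\ (\alpha_x(g,k))_{g,k\in D_x\cap F}\big).\]
This defines an observable $\pi_F$ on $X$.

\begin{thmC}[Entropy of patterns]
Suppose that $\alpha$ either extends to a Shannon cocycle or is bounded. If $(F_n)$ is a F\o lner sequence of connected subsets of $G$, and $\phi$ is a finite-valued observable on $X$, then
\[\limsup_{n\to\infty}\frac{1}{|F_n|}\rmH_\mu(\phi^{F_n},\pi_{F_n})\le\rmh(\mu,T).\]
\end{thmC}

Section~\ref{sec:background} fixes conventions. Section~\ref{sec:A} derives Theorem A from Theorems B and C, which are proved in Sections~\ref{sec:B} and~\ref{sec:C}. Section~\ref{sec:further} discusses weaker hypotheses, including the finitely generated case of a question from~\cite{KL24}.

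Several ingredients have precedents. For $H=\mathbf{Z}$, one may take the density of $\lambda$ to be the classical information function of the present given the past. Kieffer~\cite{Kie75} introduced an analogue of that function for amenable groups, using a random past; we use a weak limit in its place. Lemma~\ref{lem:finite} is modelled on the chain-rule proof of Shearer's inequality due to Llewellyn and Radhakrishnan (see~\cite{Sam26}). The principle that names can be carried across an orbit equivalence once the cocycle is known underlies~\cite{RW00}, and Kerr and Li~\cite{KL24} also work on the level sets of the cocycle along a F\o lner set. Connected F\o lner sets and spanning-tree estimates both appear in~\cite{Aus16}.

\section{Background and conventions}\label{sec:background}

\subsection{Groups and cocycles}

Let $B_G(r):=\{g:\ |g|_G\le r\}$, and similarly for $H$. Putting $b:=|B_H(1)|$, we have $|B_H(r)|\le b^r$ for all real $r\ge0$. We give $G$ the metric $d_G(g,k):=|gk^{-1}|_G$, and regard it as a graph by joining points at distance one.

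F\o lner sequences are left F\o lner sequences, so $|KF_n|/|F_n|\to1$ for every nonempty finite $K$. Equivalently, $|\partial F_n|/|F_n|\to0$, where $\partial F$ is the set of edges with exactly one end in $F$. Both $|F|$ and $|\partial F|$ are additive over the connected components of $F$, so some component has boundary ratio at most that of $F$. Hence there is a F\o lner sequence of connected sets.

By ergodicity, $U$ and $V$ meet almost every orbit. After discarding invariant null sets, we may assume that they meet every orbit, and that freeness and all the identities and bounds on cocycles hold everywhere. For $g,k,l\in D_x$ we then have
\begin{equation}\label{eq:cocycle}
S^{\alpha_x(g,k)}\Phi(T^kx)=\Phi(T^gx)\quad\hbox{and}\quad \alpha_x(g,k)\alpha_x(k,l)=\alpha_x(g,l).
\end{equation}
Since $T$ is free and $\Phi$ is injective, the first identity shows that $g\mapsto\alpha_x(g,k)$ is injective on $D_x$.

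\subsection{Entropy}

We use only the basic properties of entropy, as in~\cite[Chapter 9]{KL16}. The Shannon entropy of an observable $\theta$ is $\rmH_\mu(\theta):=\sum_P\eta(\mu(P))$, where $P$ runs over its level sets. For finite-valued $\theta$ and any F\o lner sequence $(F_n)$,
\[\rmh(\mu,T,\theta):=\lim_{n\to\infty}\frac{1}{|F_n|}\rmH_\mu(\theta^{F_n}),\]
and $\rmh(\mu,T)$ is the supremum of these numbers. Every observable $\theta$ of finite Shannon entropy satisfies
\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\frac{1}{|F_n|}\rmH_\mu(\theta^{F_n})\le\rmh(\mu,T).
\end{equation}
Indeed, merging all but finitely many values of $\theta$ gives a finite-valued $\theta_0$ with $\rmH_\mu(\theta\,|\,\theta_0)$ as small as we like, and $\rmH_\mu(\theta^F)\le\rmH_\mu(\theta_0^F)+|F|\,\rmH_\mu(\theta\,|\,\theta_0)$.

Integrable cocycles are Shannon (compare~\cite[Lemma 2.1]{Aus16}, credited there to Furman). To see this, note that $\sum_{h\in H}(2b)^{-|h|_H}\le2$, so Gibbs' inequality gives
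\begin{equation}\label{eq:gibbs}
\rmH_\mu(\tau)\le\log2+\log(2b)\int|\tau|_H\,d\mu
\end{equation}
for every observable $\tau:X\to H$.

\section{Proof of the entropy formula by double counting}\label{sec:A}

Let $\psi$ be a finite-valued observable on $Y$, and let $\lambda$ be the measure given by Theorem B. For a nonempty finite set $L\subseteq H$, define a finite-valued observable $\phi$ on $X$ to equal $\psi^L\circ\Phi$ on $U$, and a new symbol on $X\setminus U$.

\begin{prop}\label{prop:count}
Every nonempty finite $F\subseteq G$ satisfies
\[|F|\,\lambda(S^LV)\le c\,\rmH_\mu(\phi^F,\pi_F)+1.\]
\end{prop}

\begin{proof}
On each level set $P$ of $(\phi^F,\pi_F)$, the set $D_x\cap F$ takes a constant value $D_P$. Let $\mathcal{P}$ be the countable family of level sets for which $D_P\ne\emptyset$. For each $P\in\mathcal{P}$ choose $k_P\in D_P$. The injective map
\[a_P:D_P\to H,\qquad a_P(g):=\alpha_x(g,k_P),\]
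is the same for all $x\in P$. Put
\[C_P:=\Phi(T^{k_P}P)\quad\hbox{and}\quad A_P:=L\cdot a_P(D_P).\]
Then $\nu(C_P)=c\,\mu(P)$, and~\eqref{eq:cocycle} gives
\begin{equation}\label{eq:transport}
S^{l a_P(g)}\Phi(T^{k_P}x)=S^l\Phi(T^gx)\qquad(x\in P,\ g\in D_P,\ l\in L).
\end{equation}
The value of $\psi$ at this point is the $l$-th coordinate of $\phi(T^gx)$, which does not depend on $x\in P$. So $\psi^{A_P}$ is constant on $C_P$.

We claim that
\begin{equation}\label{eq:cover}
\sum_{P\in\mathcal{P}}\ \sum_{h\in A_P}1_{S^hC_P}\ \ge\ |F|\cdot1_{S^LV}.
\end{equation}
Given $y\in S^LV$, fix $l\in L$ and $u\in U$ with $y=S^l\Phi(u)$. For each $g\in F$, let $P$ be the level set containing $x:=T^{g^{-1}}u$. Then $g\in D_P$, and~\eqref{eq:transport} shows that $y\in S^hC_P$ for $h:=la_P(g)\in A_P$. Distinct elements $g$ give distinct pairs $(P,h)$, because each $a_P$ is injective. This proves~\eqref{eq:cover}.

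Integrating~\eqref{eq:cover} against $\lambda$ and applying Theorem B to each pair $(A_P,C_P)$, we obtain
\[|F|\,\lambda(S^LV)\le\sum_{P\in\mathcal{P}}\eta(c\,\mu(P))=c\sum_{P\in\mathcal{P}}\eta(\mu(P))+\eta(c)\sum_{P\in\mathcal{P}}\mu(P).\]
The first sum on the right is at most $\rmH_\mu(\phi^F,\pi_F)$, the second is at most $1$, and $\eta(c)\le1$ for every $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem A, given Theorems B and C]
By~\eqref{eq:gibbs}, Theorem C applies under either hypothesis on $\Phi$. Let $F$ run through a F\o lner sequence of connected sets in Proposition~\ref{prop:count}, and divide by $|F|$. Theorem C gives
\[\lambda(S^LV)\le c\,\rmh(\mu,T).\]
The measure $\lambda$ does not depend on $L$. As $L$ increases to $H$, the sets $S^LV$ increase to a $\nu$-conull set, which is also $\lambda$-conull. Therefore
\[\rmh(\nu,S,\psi)=\lambda(Y)\le c\,\rmh(\mu,T).\]
Taking the supremum over $\psi$ gives $\rmh(\nu,S)\le c\,\rmh(\mu,T)$. The same argument applied to $\Phi^{-1}$, whose compression is $1/c$, gives the reverse inequality.
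\end{proof}

\section{Constructing entropy measures}\label{sec:B}

We first prove a version of Theorem B for finitely many random variables, and then average it over F\o lner sets.

\begin{lem}\label{lem:finite}
Let $Z_1,\dots,Z_m$ be observables on $(Y,\nu)$ with values in a finite set $\Sigma$. There are measurable functions $J_1,\dots,J_m\ge0$ on $Y$ such that
\begin{itemize}
\item[(a)] $\sum_i\int J_i\,d\nu=\rmH_\nu(Z_1,\dots,Z_m)$;
\item[(b)] $\int J_i^2\,d\nu\le|\Sigma|$ for every $i$;
\item[(c)] if $I\subseteq\{1,\dots,m\}$ and $Z_I:=(Z_i)_{i\in I}$ is constant on a measurable set $C$, then
\[\sum_{i\in I}\int_CJ_i\,d\nu\le\eta(\nu(C)).\]
\end{itemize}
\end{lem}

\begin{proof}
Write the joint law of $Z_1,\dots,Z_m$ as a product $\prod_ip_i(z_i\,|\,z_{<i})$ of conditional probabilities. When the string $z_{<i}=(z_1,\dots,z_{i-1})$ has probability zero, let $p_i(\,\cdot\,|\,z_{<i})$ be any probability vector. Put
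\[J_i:=-\log p_i(Z_i\,|\,Z_{<i}),\]
which is finite almost everywhere. Then (a) is the chain rule.

For any $I$ and any $a\in\Sigma^I$, cancelling the factors indexed by $I$ gives
\begin{equation}\label{eq:exp}
\int_{\{Z_I=a\}}\exp\Big(\sum_{i\in I}J_i\Big)\,d\nu\ \le\sum_{z\in\Sigma^m:\,z_I=a}\ \prod_{i\notin I}p_i(z_i\,|\,z_{<i})\ =\ 1.
\end{equation}
The last equality follows by summing out the free coordinates one at a time, from the last to the first.

Taking $I=\{i\}$ and summing over $a$ gives $\int\exp(J_i)\,d\nu\le|\Sigma|$. This implies (b), because $t^2\le\exp(t)$ for $t\ge0$.

For (c) we may assume that $\nu(C)>0$. Since $C$ lies in a single set $\{Z_I=a\}$, Jensen's inequality and~\eqref{eq:exp} give
\[\frac{1}{\nu(C)}\int_C\sum_{i\in I}J_i\,d\nu\le\log\Big(\frac{1}{\nu(C)}\int_C\exp\Big(\sum_{i\in I}J_i\Big)d\nu\Big)\le\log\frac{1}{\nu(C)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem B]
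Let $\Sigma$ be the range of $\psi$, and let $(E_n)$ be a F\o lner sequence in $H$. Order $E_n$ arbitrarily, and apply Lemma~\ref{lem:finite} to the observables $\psi\circ S^k$, $k\in E_n$. Call the resulting functions $J_{n,k}$, and put
\[f_n:=\frac{1}{|E_n|}\sum_{k\in E_n}J_{n,k}\circ S^{k^{-1}}.\]
By (b) we have $\|f_n\|_2\le|\Sigma|^{1/2}$. Passing to a subsequence, we may assume that $f_n$ converges weakly in $L^2(\nu)$ to some $f\ge0$. Let $d\lambda:=f\,d\nu$. By (a),
\[\lambda(Y)=\lim_{n\to\infty}\frac{1}{|E_n|}\rmH_\nu(\psi^{E_n})=\rmh(\nu,S,\psi).\]

Now let $A$ be finite and nonempty, and let $\psi^A$ be constant on $C$. Using the invariance of $\nu$ and then substituting $t=h^{-1}k$, we find that
\begin{align*}
\sum_{h\in A}\int_{S^hC}f_n\,d\nu
&=\frac{1}{|E_n|}\sum_{h\in A}\ \sum_{k\in E_n}\int_{S^{k^{-1}h}C}J_{n,k}\,d\nu\\
&=\frac{1}{|E_n|}\sum_{t\in A^{-1}E_n}\ \sum_{k\in At\cap E_n}\int_{S^{t^{-1}}C}J_{n,k}\,d\nu.
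\end{align*}
The observable $\psi^{At}=\psi^A\circ S^t$ is constant on $S^{t^{-1}}C$, and this set has measure $\nu(C)$. So by (c) each inner sum in the last line is at most $\eta(\nu(C))$. Since $|A^{-1}E_n|/|E_n|\to1$, letting $n\to\infty$ completes the proof.
\end{proof}

\section{Bounding the entropy of patterns}\label{sec:C}

Theorem C follows from the fact that patterns on connected sets can be recovered, or nearly so, from a single observable.

\begin{prop}\label{prop:pattern}
Suppose that either (i) $\alpha$ extends to a Shannon cocycle $\sigma$, or (ii) $\alpha$ is bounded. Then for every $\eps>0$ there is an observable $\theta$ on $X$ of finite Shannon entropy such that
\[\rmH_\mu(\pi_F\,|\,\theta^F)\le\eps|F|\]
for every nonempty finite connected $F\subseteq G$.
\end{prop}

\begin{proof}
\emph{Case (i).}\quad Let $\theta$ consist of $1_U$ and the functions $\sigma(s,\cdot)$ for $s\in B_G(1)$. It has finite entropy, and $\theta^F(x)$ determines $D_x\cap F$. Given $g,k\in D_x\cap F$, choose a path $k=g_0,g_1,\dots,g_m=g$ in $F$, and write $g_i=s_ig_{i-1}$. Then
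\[\alpha_x(g,k)=\sigma(s_m,T^{g_{m-1}}x)\cdots\sigma(s_1,T^{g_0}x),\]
and $\theta^F(x)$ determines every factor. Thus $\rmH_\mu(\pi_F\,|\,\theta^F)=0$.

\medskip
\emph{Case (ii).}\quad Now $|\alpha_x(g,k)|_H\le Md_G(g,k)$ for $g,k\in D_x$. We again follow a path through $F$, but must pay for the stretches which are far from $D_x$.

Let $\rho(x):=\min\{|g|_G:\ g\in D_x\}<\infty$, so that $\rho(T^gx)=d_G(g,D_x)$. For a positive integer $r$, to be chosen later, put
\[\theta:=\pi_{B_G(r+1)}\quad\hbox{and}\quad w_r:=(2r+1)1_{\{\rho=r+1\}}+1_{\{\rho>r\}}.\]
The observable $\theta$ is finite-valued, because $\alpha$ is bounded. Its value at $T^gx$ determines the pattern of $x$ on the ball $B_G(r+1)g$.

By walking around a spanning tree of $F$, fix a path $g_0,\dots,g_m$ in $F$ which visits every point at least once and at most $d:=|B_G(1)|$ times. Given $x$, call an index $i$ \emph{near} if $d_G(g_i,D_x)\le r$. For each near $i$, let $k_i$ be a point of $D_x$ closest to $g_i$, breaking ties by a fixed enumeration of $G$. The set $D_x\cap F$, the near indices and the points $k_i$ are all determined by $\theta^F(x)$. Every point of $D_x\cap F$ is one of the $k_i$. So, by~\eqref{eq:cocycle}, $\pi_F(x)$ is determined by $\theta^F(x)$ together with the increments $\alpha_x(k_j,k_i)$, where $i<j$ are successive near indices.

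If $j=i+1$, then $k_i$ and $k_j$ both lie in $B_G(r+1)g_i$, so this increment is already determined by $\theta^F(x)$. If $j>i+1$, then the points $g_{i+1},\dots,g_{j-1}$ are at distance greater than $r$ from $D_x$, and the first of them is at distance exactly $r+1$. Hence
\[d_G(k_j,k_i)\le(2r+1)+(j-i-1)\le\sum_{i<t<j}w_r(T^{g_t}x).\]
This increment has at most $b^{Md_G(k_j,k_i)}$ possible values. Multiplying over all such gaps, the logarithm of the number of values of $\pi_F$ compatible with $\theta^F(x)$ is at most
\[M\log b\sum_{t=0}^mw_r(T^{g_t}x)\le dM\log b\sum_{g\in F}w_r(T^gx).\]
Integrating over $x$ gives
\[\rmH_\mu(\pi_F\,|\,\theta^F)\le dM\log b\cdot\big((2r+1)\mu\{\rho=r+1\}+\mu\{\rho>r\}\big)\cdot|F|.\]
As $r\to\infty$ we have $\mu\{\rho>r\}\to0$. Also
\[\liminf_{r\to\infty}\,(2r+1)\mu\{\rho=r+1\}=0,\]
because $\sum_r\mu\{\rho=r+1\}$ converges and $\sum_r1/(2r+1)$ does not. So a suitable $r$, independent of $F$, gives the required bound.
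\end{proof}

\begin{proof}[Proof of Theorem C]
Given $\eps>0$, take $\theta$ from Proposition~\ref{prop:pattern}. Then
\[\rmH_\mu(\phi^{F_n},\pi_{F_n})\le\rmH_\mu\big((\phi,\theta)^{F_n}\big)+\eps|F_n|.\]
Apply~\eqref{eq:rate} to the observable $(\phi,\theta)$, and let $\eps\to0$.
\end{proof}

This completes the proof of Theorem A.

\section{Further remarks and a question}\label{sec:further}

\begin{rmk}
Integrability was used only through~\eqref{eq:gibbs}, and ergodicity only to ensure that $U$ and $V$ meet almost every orbit. So Theorem A holds whenever $\alpha$ and $\beta$ extend to Shannon cocycles. In particular, Shannon orbit equivalence preserves entropy between free actions of any two infinite finitely generated amenable groups. The case in which one group is virtually cyclic and the other is not virtually Abelian was left open in~\cite{KL24}.
\end{rmk}

\begin{rmk}
Austin also asks whether Theorem A holds for a SOE$_1$: that is, if each $\alpha(g,\cdot)$ and $\beta(h,\cdot)$ is only assumed integrable on its own domain. It does not. By Dye's theorem~\cite{Dye59}, there is an orbit equivalence $\Phi$ between two Bernoulli $\mathbf{Z}$-systems of different positive entropies. For each $n\in\mathbf{Z}$ choose $M_n$ so that
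\[\mu\big\{x:\ |\alpha(n,x)|+|\beta(n,\Phi(x))|>M_n\big\}<2^{-|n|-2},\]
and let $U$ be the complement of the union of these sets. Then $\mu(U)>0$, and $\Phi|U$ is a SOE$_1$ of compression $1$.
\end{rmk}

The question raised in~\cite{KL24} also allows groups which are not finitely generated. Proposition~\ref{prop:pattern} depends on finite generation, so the following part of it is not settled here.

\begin{ques}[Kerr and Li]
Suppose that a free $\mathbf{Z}$-system is Shannon orbit equivalent to a free action of a countable amenable group which is neither finitely generated nor locally finite. Must their entropies agree?
\end{ques}

\end{document}
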